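\documentclass[11pt,reqno]{amsart}

\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\ff}[2]{(#1)^{\underline{#2}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}

\allowdisplaybreaks

\title[The multiplicative Thom-Sebastiani formula with coefficients]{On the Multiplicative Thom-Sebastiani Formula for Bernstein-Sato Polynomials on Singular Varieties and D-modules}
\author{Claude}
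\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Bernstein-Sato polynomial of a product of ideals in separate variables, over arbitrary complex algebras and with coefficients in arbitrary D-modules. It is the product of the two Bernstein-Sato polynomials divided by an explicit factor whose roots are distinct non-negative integers. This extends a theorem of Xu and Zuo. The factor can be non-trivial, even for the structure sheaves of two irreducible surfaces.
\end{abstract}

\maketitle

\parskip=.3em

\section{Introduction}\label{s1}

Let $X=\C^{d}$, and let $\mathcal{D}_{X}$ denote its ring of differential operators. The Bernstein-Sato polynomial $b_{f}(s)$ of a non-zero $f\in\C[\bm{x}]$ is the monic generator of the ideal of all $b(s)$ with
\[
b(s)f^{s}\in\mathcal{D}_{X}[s]\cdot f^{s+1}.
\]
Bernstein \cite{Ber} proved that this ideal is non-zero, and Kashiwara \cite{Kas} proved that the roots of $b_{f}(s)$ are negative rational numbers. Budur, Musta\c{t}\u{a}, and Saito \cite{BMS} attached a polynomial $b_{I}(s)$ to every non-zero ideal $I$ on a smooth variety. Its roots are again negative rational numbers, see also \cite{Mus}.

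Budur and Popa asked how these polynomials behave under multiplication in separate variables. Shi and Zuo \cite{SZ} and Lee \cite{Lee} proved independently that $b_{fg}(s)=b_{f}(s)b_{g}(s)$. The corresponding question for ideals was posed in \cite{SZ} and settled by Xu and Zuo.

\begin{thm}[\cite{XZ}]\label{tXZ}
If $I\subset\C[\bm{x}]$ and $J\subset\C[\bm{y}]$ are non-zero ideals, then $b_{IJ}(s)=b_{I}(s)b_{J}(s)$.
\end{thm}

Their proof inverts the polynomials $s-k$ for $k\in\N$, which is harmless because all roots are negative. Bernstein-Sato polynomials are defined much more generally, and then the roots need not be negative. Consider
\begin{itemize}
\item a commutative $\C$-algebra $A$ and an ideal $I=(f_{1},\dots,f_{r})\subset A$;
\item a subalgebra $D\supset A$ of Grothendieck's ring $\Diff(A)$ of $\C$-linear differential operators;
\item a left $D$-module $M$ and a finitely generated $A$-submodule $F\subset M$.
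\end{itemize}
We call this collection a \emph{datum}. It is \emph{non-torsion} if $I^{j}F\ne0$ for all $j$. Its Bernstein-Sato polynomial $b_{I}(s)=b_{I,F}(s)$ is the monic generator of the ideal of all $b(s)$ such that
\begin{equation}\label{efe}
b(|\bm{s}|)\,\bm{f}^{\bm{s}}m\in\sum_{\bm{\alpha}\in\Z^{r},\,|\bm{\alpha}|=1}D[\bm{s}]\cdot\bigg(\prod_{\alpha_{p}<0}\binom{s_{p}}{-\alpha_{p}}\bigg)\bm{f}^{\bm{s}+\bm{\alpha}}F\qquad\text{for all }m\in F.
\end{equation}
Here $|\bm{s}|=s_{1}+\dots+s_{r}$, and both sides are read as $M$-valued functions of $\bm{s}\in\N^{r}$. A term with a negative exponent has a vanishing binomial coefficient and is read as zero. We put $b_{I}(s)=0$ if the ideal is zero. This definition contains the following three.
\begin{enumerate}
\item[(a)] If $A$ is smooth, $D=\Diff(A)$, and $M$ is holonomic, we obtain the $b$-functions of the theory of the $V$-filtration, see \cite{Sab}, \cite{BMS}.
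\item[(b)] If $A$ is a finitely generated domain, $D=\Diff(A)$, and $M=F=A$, we obtain the Bernstein-Sato polynomial on a singular variety of \cite{AHN}, \cite{AHJ}.
\item[(c)] If $M$ is the intersection cohomology D-module of an irreducible closed subvariety $X$ of a smooth variety and $F$ is its lowest Hodge piece, we obtain the polynomial $b_{(X,I)}(s)$ of Dirks \cite{Dir}, see also \cite{DP}.
\end{enumerate}

Let $J=(g_{1},\dots,g_{r'})\subset A'$, $D'$, $M'$, $F'$ be a second datum. The \emph{product datum} consists of the ideal $IJ=(f_{p}\otimes g_{l})_{p,l}\subset A\otimes A'$ together with $D\otimes D'$, $M\otimes M'$, and $F\otimes F'$. Unadorned tensor products are over $\C$. Each of the classes (a), (b), (c) is closed under products.

\begin{question}\label{q1}
Does $b_{IJ}(s)=b_{I}(s)b_{J}(s)$ hold for all non-torsion data? If not, what is $b_{IJ}(s)$?
\end{question}

Lee \cite{Lee} observed that the equality holds on smooth varieties for principal ideals $(f)$, $(g)$ and sections of $A[1/f]$, $A'[1/g]$. We show that it fails in general, and we give the exact formula.

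The polynomial $b_{I,I^{j}F}(s-j)$ is independent of $j$ for $j\gg0$. We call it the \emph{stable Bernstein-Sato polynomial} and denote it by $b^{\infty}_{I}(s)$. In Definition \ref{dpoly} we introduce two more polynomials, through functional equations for $f_{1}z_{1}+\dots+f_{r}z_{r}$. They fit into a chain
\[
\widehat{b}_{I}(s)\ \big|\ b^{\infty}_{I}(s)\ \big|\ \overline{b}_{I}(s)\ \big|\ b_{I}(s).
\]
If $b_{I}\ne0$, then $b_{I}/\widehat{b}_{I}$ is a product of distinct factors $s-k$ with $k\in\N$ (Proposition \ref{pchain}). Hence we can define the \emph{type} of $k\in\N$ by
\begin{equation}\label{etype}
\tau_{I}(k)=\begin{cases}
0&\text{if $k$ is not a root of $b_{I}$},\\
1&\text{if $k$ is a root of $b_{I}/\overline{b}_{I}$},\\
2&\text{if $k$ is a root of $b_{I}$ but not of $b_{I}/\widehat{b}_{I}$},\\
3&\text{if $k$ is a root of $\overline{b}_{I}/b^{\infty}_{I}$},\\
4&\text{if $k$ is a root of $b^{\infty}_{I}/\widehat{b}_{I}$}.
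\end{cases}
\end{equation}
Our main result answers Question \ref{q1}.

\begin{thm}\label{tmain}
For any two non-torsion data, $b_{IJ}(s)$ is non-zero if and only if $b_{I}(s)$ and $b_{J}(s)$ are non-zero. In that case
\[
b^{\infty}_{IJ}(s)=b^{\infty}_{I}(s)b^{\infty}_{J}(s)\qquad\text{and}\qquad\tau_{IJ}(k)=\max\{\tau_{I}(k),\tau_{J}(k)\}\quad\text{for all }k\in\N.
\]
Consequently,
\begin{equation}\label{emain}
b_{I}(s)b_{J}(s)=b_{IJ}(s)\prod_{\substack{k\in\N\\ \min\{\tau_{I}(k),\tau_{J}(k)\}\text{ odd}}}(s-k).
\end{equation}
\end{thm}

The torsion case is elementary and is treated in Remark \ref{rtors}. By induction, for any number of non-torsion data with non-zero Bernstein-Sato polynomials,
\[
b_{I_{1}\cdots I_{n}}(s)=b^{\infty}_{I_{1}}(s)\cdots b^{\infty}_{I_{n}}(s)\prod_{\max_{i}\tau_{I_{i}}(k)\text{ odd}}(s-k).
\]

\begin{remark}
Away from $\N$, our argument adapts known ones. The use of $f_{1}z_{1}+\dots+f_{r}z_{r}$ comes from \cite{Mus}, and the use of tensor products over $\C[s]$ comes from \cite{SZ}, \cite{Lee}. The maps $*$ and $\rho$ in Section \ref{s4} are reformulations of the maps $T$ and $\sigma$ in \cite{XZ}. What is new is the analysis at the points $k\in\N$, where $\sigma$ has poles: the stable polynomial, the five types, and the maximum rule.
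\end{remark}

\begin{cor}\label{cmain}
For two non-torsion data with $b_{I},b_{J}\ne0$, the polynomials $b_{IJ}(s)$ and $b_{I}(s)b_{J}(s)$ have the same set of roots. They are equal in each of the following cases.
\begin{enumerate}
\item $b_{I}(s)$ and $b_{J}(s)$ have no common root in $\N$.
\item One datum is of class \textup{(b)}, and its algebra is smooth or a direct summand of a polynomial ring.
\item One datum is of class \textup{(c)}. In particular, $b_{(X\times Y,IJ)}(s)=b_{(X,I)}(s)b_{(Y,J)}(s)$.
\item $A$ and $A'$ are domains, $M$ and $M'$ are torsion-free, and $I$ or $J$ is principal.
\end{enumerate}
\end{cor}

Part (2) contains Theorem \ref{tXZ}. The next result shows that the correction factor in \eqref{emain} is needed.

\begin{thm}\label{tsharp}
For every $k\in\N$, each of the types $1,2,3,4$ occurs at $k$ for a non-torsion datum of class \textup{(a)} on $\C$ or $\C^{2}$. Moreover, the following statements hold.
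\begin{enumerate}
\item A non-torsion datum with $b_{I}\ne0$ satisfies $b_{IJ}=b_{I}b_{J}$ for every non-torsion second datum if and only if $b_{I}$ has no root in $\N$.
\item The polynomials $b_{I}$ and $b_{J}$ do not determine $b_{IJ}$, even for monomial ideals with $F$ and $F'$ each generated by a Laurent monomial.
\item There is a datum of class \textup{(b)} on an irreducible affine surface, with $b_{I}\ne0$, whose product with itself has Bernstein-Sato polynomial different from $b_{I}(s)^{2}$.
\end{enumerate}
\end{thm}

The plan of the paper is the following. Section \ref{s2} sets up the modules in which we read the functional equation. In Section \ref{s3}, we define $b^{\infty}_{I}(s)$, $\overline{b}_{I}(s)$, and $\widehat{b}_{I}(s)$ and describe the types. Section \ref{s4} contains the proofs of Theorem \ref{tmain} and Corollary \ref{cmain}. In Section \ref{s5}, we give the examples that prove Theorem \ref{tsharp}.

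\section{Bernstein-Sato polynomials with coefficients}\label{s2}

In this section, we fix a datum and rewrite \eqref{efe}. We use the notation $\ff{s}{i}=s(s-1)\cdots(s-i+1)$.

Let $S=\C[t_{1},\dots,t_{r}]=\bigoplus_{n}S_{n}$, and let $W$ be its Weyl algebra. Let $W_{j}\subset W$ be the span of the $\bm{t}^{\bm{\alpha}}\partial^{\bm{\beta}}$ with $|\bm{\alpha}|-|\bm{\beta}|=j$, and put $\theta=\sum_{p}t_{p}\partial_{p}$. The algebra $W_{0}$ is generated by the $t_{p}\partial_{p'}$, and $W_{j}=S_{j}W_{0}$ for $j\ge0$.

Composition makes $H=\Hom_{\C}(S,M)$ a $(D,W)$-bimodule. We let $s$ act on $H$ by $s\phi=\phi\theta$. This action commutes with $D$ and with $W_{0}$. For $m\in M$, define $\delta_{m}\in H$ by $\delta_{m}(\bm{t}^{\bm{\alpha}})=\bm{f}^{\bm{\alpha}}m$. For an $A$-submodule $N\subset M$, put
\[
U(N)=\sum_{m\in N}D\,\delta_{m}W_{0}.
\]
Since $\delta_{m}t_{p}=\delta_{f_{p}m}$, we have $U(I^{j}N)=\sum_{m\in N}D\,\delta_{m}W_{j}$. In particular,
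\begin{equation}\label{eshift}
U(N)\,S_{j}\subset U(I^{j}N).
\end{equation}

The space $W_{1}$ is the sum of the spaces $\bm{t}^{\bm{\alpha}^{+}}\partial^{\bm{\alpha}^{-}}\C[t_{1}\partial_{1},\dots,t_{r}\partial_{r}]$ over all $\bm{\alpha}\in\Z^{r}$ with $|\bm{\alpha}|=1$, where $\bm{\alpha}^{\pm}$ are the positive and negative parts of $\bm{\alpha}$. Evaluating on the monomials $\bm{t}^{\bm{s}}$, we see that \eqref{efe} is equivalent to
\begin{equation}\label{edef}
b(s)\delta_{m}\in Q:=U(L)\quad\text{for all }m\in F,\qquad\text{where }L=IF.
\end{equation}
This condition, like all similar conditions below, can be tested on finitely many generators of $F$.

In class (a), the subspace $\bigoplus_{\bm{\beta}}\delta_{M}\partial^{\bm{\beta}}$ of $H$ is the direct image of $M$ under the graph embedding, with $W$ acting by transposition. Then $s$ acts as $-\sum_{p}\partial_{p}t_{p}$, and $U(I^{j}F)=V^{j}\mathcal{D}\cdot\delta_{F}$. Hence \eqref{edef} is the usual definition by the $V$-filtration. In class (b), with all $f_{p}\ne0$, an identity as in \eqref{efe} holds on $\N^{r}$ if and only if it holds formally. Indeed, both sides are polynomials in $\bm{s}$ after division by $\bm{f}^{\bm{s}}$.

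The next two lemmas are standard, compare \cite{BMS}, \cite{AHJ} for the first one. We include proofs in the generality that we need.

\begin{lemma}\label{lgen}
The polynomial $b_{I}(s)$ does not depend on the generators of $I$.
\end{lemma}
\begin{proof}
It is enough to adjoin one generator $f_{r+1}=\sum_{p}a_{p}f_{p}$. If $f_{r+1}=0$, we pass between the two equations \eqref{edef} by composing with the inclusion $S\subset S[t_{r+1}]$ or with the projection $t_{r+1}\mapsto0$.

In general, consider the operator $\nu(\phi)=\sum_{p\le r}a_{p}\,\phi\,t_{p}\partial_{r+1}$ on $\Hom_{\C}(S[t_{r+1}],M)$. Then $\exp(\nu)$ is a $\C[s]$-linear automorphism. By Taylor's formula, it sends the element $\delta_{m}$ for $(\bm{f},0)$ to the element $\delta_{m}$ for $(\bm{f},f_{r+1})$. The operators $a_{p}$ and $t_{p}\partial_{r+1}$ commute with each other and are locally ad-nilpotent. Hence $\exp(\nu)$ normalizes the algebra of operators generated by $D$ and $W_{0}$, and it identifies the two modules $U(L)$.
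\end{proof}

\begin{lemma}\label{ldiff}
If $A$ and $A'$ are finitely generated, then $\Diff(A\otimes A')=\Diff(A)\otimes\Diff(A')$.
\end{lemma}
\begin{proof}
We have $\Diff(A)=\varinjlim_{n}\Hom_{A}((A\otimes A)/\Delta_{A}^{n},A)$, where $\Delta_{A}$ is the ideal of the diagonal. The ideals $(\Delta_{A}^{n},\Delta_{A'}^{n})$ are cofinal with the powers of $\Delta_{A\otimes A'}$. The claim follows because $\Hom$ out of finitely presented modules commutes with external tensor products.
\end{proof}

Now put $h=f_{1}z_{1}+\dots+f_{r}z_{r}\in A[\bm{z}]$. For $\phi\in H$ and $n\in\N$, let
\[
\ev_{n}(\phi)=\phi\big((z_{1}t_{1}+\dots+z_{r}t_{r})^{n}\big)\in M[\bm{z}]_{n},
\]
where $\phi$ is extended $\C[\bm{z}]$-linearly. The maps $\ev_{n}$ identify $H$ with $\prod_{n}M[\bm{z}]_{n}$, and $s$ acts on the $n$-th factor by $n$. For $c\in M[\bm{z}]_{i}$, define $\langle c\rangle\in H$ by
\[
\ev_{n}\langle c\rangle=\ff{n}{i}\,h^{n-i}c,
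\]
which is zero for $n<i$. Then $\delta_{m}\bm{t}^{\bm{\alpha}}\partial^{\bm{\beta}}=\langle\bm{z}^{\bm{\beta}}\bm{f}^{\bm{\alpha}}m\rangle$. Let $B\subset H$ be the span of all the $\langle c\rangle$.

For $P\in D$, put $P^{(0)}=P$ and $P^{(\nu+1)}=[P^{(\nu)},h]\in D[\bm{z}]$. These operators vanish for $\nu\gg0$, and
\begin{equation}\label{ecomm}
Ph^{n}=\sum_{\nu}\binom{n}{\nu}h^{n-\nu}P^{(\nu)}.
\end{equation}
It follows that $P\langle c\rangle=\sum_{\nu}\langle P^{(\nu)}c\rangle/\nu!$. We also have $s\langle c\rangle=i\langle c\rangle+\langle hc\rangle$ for $c$ of degree $i$. Thus $B$ is a $D[s]$-submodule of $H$, and it contains $Q$.

Since $h$ is locally ad-nilpotent, $D[\bm{z}]$ acts on the localization $M[\bm{z},h^{-1}]$. Formula \eqref{ecomm}, with $s$ in place of $n$, makes
\[
\widehat{B}=M[\bm{z},h^{-1}][s]\,h^{s}
\]
a $D[s]$-module, which is free over $\C[s]$. For each $n\in\N$, setting $s=n$ gives a $D$-linear map $\widehat{B}\to M[\bm{z},h^{-1}]$, and together these maps are injective. Hence there is a well-defined $D[s]$-linear map
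\[
B\to\widehat{B},\quad\phi\mapsto\overline{\phi},\qquad\overline{\langle c\rangle}=\ff{s}{i}\,c\,h^{s-i}\quad(c\in M[\bm{z}]_{i}),
\]
such that the value of $\overline{\phi}$ at $s=n$ is the image of $\ev_{n}(\phi)$. In particular, $\overline{\delta_{m}}=mh^{s}$.

\begin{lemma}\label{lker}
\begin{enumerate}
\item If $\phi\in B$ and $\overline{\phi}=0$, then $\ev_{n}(\phi)=0$ for $n\gg0$.
\item If the datum is non-torsion, then some $m_{0}\in F$ has non-zero image in $M[\bm{z},h^{-1}]$. Hence $m_{0}h^{s}$ is part of a $\C[s]$-basis of $\widehat{B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi=\sum_{i}\langle c_{i}\rangle$ with $c_{i}\in M[\bm{z}]_{i}$. The polynomials $\ff{s}{i}$ are linearly independent, so each $c_{i}$ is killed by a power of $h$. This gives (1). For (2), note that $h^{n}m=0$ if and only if $I^{n}m=0$, and that $F$ is finitely generated.
\end{proof}

\section{Stable Bernstein-Sato polynomial and types}\label{s3}

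In this section, we define the auxiliary polynomials, compare them with $b_{I}(s)$, and characterize each type by a membership condition.

\subsection{Definition of $b^{\infty}_{I}(s)$, $\overline{b}_{I}(s)$, and $\widehat{b}_{I}(s)$.}

For $i\ge0$, we define the $D[s]$-modules
\[
Q_{i}=\sum_{c}D[s]\cdot\langle c\rangle\subset B,\qquad E_{i}=\sum_{c}D[s]\cdot c\,h^{s-i}\subset\widehat{B},
\]
where $c$ runs over $(I^{i}L)[\bm{z}]_{i}$. Since $ch^{s-i}=(hc)h^{s-i-1}$, we have $E_{i}\subset E_{i+1}$. Put $E=\bigcup_{i}E_{i}$ and $Q_{\ge j}=\sum_{i\ge j}Q_{i}$. From $\delta_{m}\bm{t}^{\bm{\alpha}}\partial^{\bm{\beta}}=\langle\bm{z}^{\bm{\beta}}\bm{f}^{\bm{\alpha}}m\rangle$ and the definition of $\overline{\phi}$, we get
\begin{equation}\label{eQ}
Q=Q_{\ge0},\qquad Q_{\ge j}=\sum_{|\bm{\beta}|=j}U(I^{j}L)\,\partial^{\bm{\beta}},\qquad\overline{Q_{i}}=\ff{s}{i}E_{i}.
\end{equation}

\begin{definition}\label{dpoly}
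We denote by $\overline{b}_{I}(s)$, $\widehat{b}_{I}(s)$, and $b^{[j]}_{I}(s)$ the generators, monic or zero, of the ideals of all $b(s)$ that satisfy, respectively,
\[
b(s)mh^{s}\in\overline{Q},\qquad b(s)mh^{s}\in E,\qquad\big(b(s)\delta_{m}\big)S_{j}\subset U(I^{j}L)
\]
for all $m\in F$. By \eqref{eshift}, the last ideal increases with $j$. The \emph{stable Bernstein-Sato polynomial} $b^{\infty}_{I}(s)$ is the common value of $b^{[j]}_{I}(s)$ for $j\gg0$.
\end{definition}

For $|\bm{\alpha}|=j$, we have $(b(s)\delta_{m})\bm{t}^{\bm{\alpha}}=b(s+j)\delta_{\bm{f}^{\bm{\alpha}}m}$. Therefore $b^{[j]}_{I}(s)=b_{I,I^{j}F}(s-j)$, in agreement with Section \ref{s1}.

\subsection{Relations among $\widehat{b}_{I}(s)$, $b^{\infty}_{I}(s)$, $\overline{b}_{I}(s)$, and $b_{I}(s)$.}

The four polynomials differ only by simple factors $s-k$.

\begin{prop}\label{pchain}
For $n\gg0$, we have
\[
\widehat{b}_{I}(s)\ \big|\ b^{\infty}_{I}(s)\ \big|\ \overline{b}_{I}(s)\ \big|\ b_{I}(s)\ \big|\ \ff{s}{n}\,\widehat{b}_{I}(s).
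\]
\end{prop}
\begin{proof}
Let $m$ run over a finite set of generators of $F$. We have $\ff{\theta}{j}=\sum_{|\bm{\alpha}|=j}\frac{j!}{\bm{\alpha}!}\bm{t}^{\bm{\alpha}}\partial^{\bm{\alpha}}$. Hence \eqref{eQ} gives $\ff{s}{j}b^{\infty}_{I}(s)\delta_{m}\in Q_{\ge j}$ for $j\gg0$. Passing to $\widehat{B}$, we get $\ff{s}{j}b^{\infty}_{I}(s)mh^{s}\in\ff{s}{j}E$. We may cancel $\ff{s}{j}$, since $\widehat{B}$ is free. This proves the first divisibility.

Next, write $\overline{b}_{I}(s)\delta_{m}=q+\eta$ with $q\in Q$ and $\overline{\eta}=0$. By Lemma \ref{lker}, $\eta S_{j}=0$ for $j\gg0$. By \eqref{eshift}, $qS_{j}\subset U(I^{j}L)$. This proves the second divisibility. The third one follows by mapping \eqref{edef} to $\widehat{B}$.

Finally, $\widehat{b}_{I}(s)mh^{s}$ lies in some $E_{i}$. By \eqref{eQ}, we can write $\ff{s}{i}\,\widehat{b}_{I}(s)\delta_{m}=q+\eta$ with $q\in Q_{i}$ and $\overline{\eta}=0$. Then $\ev_{\nu}(\eta)=0$ for $\nu<i$, and also for $\nu\ge n$ if $n$ is large. So $(s-i)\cdots(s-n+1)$ kills $\eta$, and $\ff{s}{n}\,\widehat{b}_{I}(s)\delta_{m}\in Q$.
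\end{proof}

In particular, the four polynomials are all zero or all non-zero. In the second case, \eqref{etype} assigns exactly one type to each $k\in\N$, and
\begin{equation}\label{eodd}
b_{I}(s)=b^{\infty}_{I}(s)\prod_{\tau_{I}(k)\text{ odd}}(s-k).
\end{equation}

\begin{lemma}\label{lspecial}
If $A$ is a domain, $I\ne0$, and $M$ is torsion-free, then type $1$ does not occur. If $r=1$, then types $3$ and $4$ do not occur.
\end{lemma}
\begin{proof}
In the first case, $h$ acts injectively on $M[\bm{z}]$. So $\phi\mapsto\overline{\phi}$ is injective, and $\overline{b}_{I}=b_{I}$. In the second case, $E_{i}=E_{0}$ for all $i$. So $E=\overline{Q}$, and $\widehat{b}_{I}=\overline{b}_{I}$.
\end{proof}

\subsection{Local description of the types.}\label{sloc}

Fix $k\in\N$ and put $\pi=s-k$. In this subsection, all $\C[s]$-modules are localized at the prime ideal $(\pi)$, without change of notation. The map $\ev_{k}$ extends to the localization of $B$ and kills $\pi B$.

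\begin{lemma}\label{lloc}
\begin{enumerate}
\item Let $\phi\in B$ with $\overline{\phi}=0$. Then $\pi\phi=0$. If moreover $\ev_{k}(\phi)=0$, then $\phi=0$.
\item We have $\overline{Q}=E_{k}+\pi E$. For every $j>k$, we have $\overline{Q_{\ge j}}=\pi E$ and
\[
Q_{\ge j}=\{\phi\in B\mid\overline{\phi}\in\pi E,\ \ev_{k}(\phi)=0\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
After clearing denominators, $\phi$ has finitely many non-zero components by Lemma \ref{lker}. Those of index $n\ne k$ are killed by the units $s-n$. This gives (1).

The polynomial $\ff{s}{i}$ is a unit for $i\le k$, and it is $\pi$ times a unit for $i>k$. Together with \eqref{eQ}, this gives the two images in (2). The last equality follows from (1), because $\ev_{k}$ vanishes on $Q_{\ge j}$.
\end{proof}

Suppose now that the datum is non-torsion and $b_{I}\ne0$. Let $a$ be the multiplicity of $k$ as a root of $b^{\infty}_{I}(s)$, and put
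\[
u_{m}=\pi^{a}\delta_{m}\qquad(m\in F).
\]
By Proposition \ref{pchain}, $\overline{u_{m}}\in E$. We write $v_{m}$ for its class in the vector space $V=E/\pi E$, and we put $V_{0}=\overline{Q}/\pi E$. By Lemma \ref{lloc}, $V_{0}$ is the image of $E_{k}$ in $V$.

\begin{prop}\label{ptype}
\begin{enumerate}
\item $\tau_{I}(k)=4$ if and only if $v_{m}=0$ for all $m\in F$. In that case, $u_{m}\in Q_{\ge j}$ for all $j>k$.
\item $\tau_{I}(k)=3$ if and only if $v_{m}\notin V_{0}$ for some $m\in F$.
\item $\tau_{I}(k)$ is even if and only if $u_{m}\in Q$ for all $m\in F$.
\item If $\tau_{I}(k)=0$, then $a=0$. If $\tau_{I}(k)=2$, then $a\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
Type $4$ means that $a\ge1$ and $\pi^{a-1}mh^{s}\in E$ for all $m$. Since $m_{0}h^{s}\notin\pi\widehat{B}$ by Lemma \ref{lker}, the condition $v_{m_{0}}=0$ already forces $a\ge1$. This gives the equivalence in (1). If $a\ge1$, then $\ev_{k}(u_{m})=0$, so the rest of (1) follows from Lemma \ref{lloc}.

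The condition in (2) says that the multiplicity of $k$ in $\overline{b}_{I}$ exceeds $a$, which is the definition of type $3$. Parts (3) and (4) follow from \eqref{eodd}.
\end{proof}

\section{Proof of Theorem \ref{tmain}}\label{s4}

We fix two non-torsion data. Objects attached to the second datum carry a prime, and objects attached to the product carry two primes. Thus $S''=\C[t_{pl}]$, $h''=\sum_{p,l}f_{p}g_{l}z_{pl}$, and $(IJ)^{j}L''=I^{j}L\otimes J^{j}L'$. The product is non-torsion, and conditions on $F''$ can be tested on the elements $m\otimes m'$.

\subsection{Two comparison maps.}

Let $\iota:S''\to S\otimes S'$ be the algebra map $t_{pl}\mapsto t_{p}\otimes t'_{l}$. For $\phi\in H$ and $\phi'\in H'$, put
\[
\phi*\phi'=(\phi\otimes\phi')\circ\iota\in H''.
\]
This product is $\C[s]$-bilinear, since $\iota(S''_{n})\subset S_{n}\otimes S'_{n}$. It is compatible with the actions of $D$ and $D'$, and $\delta_{m}*\delta_{m'}=\delta_{m\otimes m'}$.

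\begin{lemma}\label{lstar}
\begin{enumerate}
\item For submodules $N\subset M$ and $N'\subset M'$, we have $U(N)*U'(N')\subset U''(N\otimes N')$. In particular, $Q*Q'\subset Q''$ and $b_{IJ}(s)\,|\,b_{I}(s)b_{J}(s)$.
\item If $\phi\in H$ satisfies $\phi S_{j}\subset U(I^{j}L)$, then $\phi*Q'_{\ge j}\subset Q''_{\ge j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The definition of $\iota$ and the chain rule give
\begin{equation}\label{echain}
(\phi t_{p})*(\phi't'_{l})=(\phi*\phi')t_{pl},\qquad\phi*(\phi'\partial'_{l})=\sum_{p}\big((\phi t_{p})*\phi'\big)\partial_{pl}.
\end{equation}
Hence $\phi*(\phi't'_{l'}\partial'_{l})=(\phi*\phi')\sum_{p}t_{pl'}\partial_{pl}$, and similarly for the first factor. It follows that $(\phi W_{0})*(\phi'W'_{0})\subset(\phi*\phi')W''_{0}$, which proves (1).

By \eqref{eQ}, $Q'_{\ge j}$ is spanned by the elements $\psi'\partial'^{\bm{\beta}}$ with $\psi'\in U'(J^{j}L')$ and $|\bm{\beta}|=j$. Applying the second identity in \eqref{echain} $j$ times, we write $\phi*(\psi'\partial'^{\bm{\beta}})$ as a sum of terms $((\phi\bm{t}^{\bm{\alpha}})*\psi')\partial''^{\bm{\gamma}}$ with $|\bm{\alpha}|=|\bm{\gamma}|=j$. By (1), $(\phi\bm{t}^{\bm{\alpha}})*\psi'\in U''((IJ)^{j}L'')$. So each term lies in $Q''_{\ge j}$ by \eqref{eQ}.
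\end{proof}

In the other direction, the substitution $z_{pl}\mapsto z_{p}z'_{l}$ sends $h''$ to $hh'$. It defines $D''$-linear maps
\[
\rho:M''[\bm{z}'']_{n}\to M[\bm{z}]_{n}\otimes M'[\bm{z}']_{n},\qquad\rho:\widehat{B}''\to\widehat{B}\otimes_{\C[s]}\widehat{B}'.
\]
The second map is $\C[s]$-linear and sends $(m\otimes m')h''^{s}$ to $mh^{s}\otimes m'h'^{s}$. Its $D''$-linearity can be checked after setting $s=n$ for all $n\in\N$.

Submodules of $\widehat{B}$ and $\widehat{B}'$ are flat over $\C[s]$, so their tensor products embed in $\widehat{B}\otimes_{\C[s]}\widehat{B}'$. Looking at generators, we find
\begin{equation}\label{erho}
\rho(E''_{i})\subset E_{i}\otimes_{\C[s]}E'_{i}\qquad\text{for all }i.
\end{equation}

\subsection{Proof of $b^{\infty}_{IJ}(s)=b^{\infty}_{I}(s)b^{\infty}_{J}(s)$.}

The following lemma is a variant of the arguments in \cite{SZ}, \cite{Lee}.

\begin{lemma}\label{llower}
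If $\widehat{b}_{IJ}\ne0$, then $\widehat{b}_{I}$ and $\widehat{b}_{J}$ are non-zero, and $\widehat{b}_{I}(s)\widehat{b}_{J}(s)\,|\,\widehat{b}_{IJ}(s)$.
\end{lemma}
\begin{proof}
By \eqref{erho}, for all $m\in F$ and $m'\in F'$,
\begin{equation}\label{elow}
\widehat{b}_{IJ}(s)\,mh^{s}\otimes m'h'^{s}\in E\otimes_{\C[s]}E'.
\end{equation}
By Lemma \ref{lker}, some $\C[s]$-linear form on $\widehat{B}'$ takes the value $1$ on $m'_{0}h'^{s}$. Applying it to \eqref{elow}, we get $\widehat{b}_{I}\,|\,\widehat{b}_{IJ}$. Thus $\widehat{b}_{I}\ne0$, and likewise $\widehat{b}_{J}\ne0$.

Now localize at $\pi=s-\kappa$ for some $\kappa\in\C$. Let $e$ and $e'$ be the multiplicities of $\kappa$ in $\widehat{b}_{I}$ and $\widehat{b}_{J}$. There is $m\in F$ with $\pi^{e}mh^{s}\in E\setminus\pi E$. For $e\ge1$ this holds by the minimality of $\widehat{b}_{I}$, and for $e=0$ we take $m=m_{0}$. Choose $m'$ in the same way. Then $\pi^{e+e'}mh^{s}\otimes m'h'^{s}$ has non-zero class in
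\[
(E\otimes_{\C[s]}E')/\pi(E\otimes_{\C[s]}E')=(E/\pi E)\otimes(E'/\pi E').
\]
By \eqref{elow}, the multiplicity of $\kappa$ in $\widehat{b}_{IJ}$ is therefore at least $e+e'$.
\end{proof}

\begin{prop}\label{pstable}
We have $b_{IJ}\ne0$ if and only if $b_{I}\ne0$ and $b_{J}\ne0$. In that case, $b^{\infty}_{IJ}(s)=b^{\infty}_{I}(s)b^{\infty}_{J}(s)$.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lstar}, Lemma \ref{llower}, and Proposition \ref{pchain}.

For the second claim, replace $F$, $L$, $F'$, $L'$ by $I^{j}F$, $I^{j}L$, $J^{j}F'$, $J^{j}L'$ with $j\gg0$. The three Bernstein-Sato polynomials become $b^{\infty}_{I}(s+j)$, $b^{\infty}_{J}(s+j)$, and $b^{\infty}_{IJ}(s+j)$, and they have no roots in $\N$. For the new data, Proposition \ref{pchain} gives $\widehat{b}=b$ in all three cases. Lemmas \ref{lstar} and \ref{llower} then yield
\[
b_{IJ}\ \big|\ b_{I}b_{J}=\widehat{b}_{I}\widehat{b}_{J}\ \big|\ \widehat{b}_{IJ}=b_{IJ}.\qedhere
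\]
\end{proof}

\subsection{Proof of $\tau_{IJ}(k)=\max\{\tau_{I}(k),\tau_{J}(k)\}$.}

We assume $b_{I},b_{J}\ne0$, fix $k\in\N$, and localize at $\pi=s-k$ as in Subsection \ref{sloc}. We abbreviate the three types at $k$ as $\tau$, $\tau'$, $\tau''$. By Proposition \ref{pstable}, $a''=a+a'$, so
\[
u''_{m\otimes m'}=u_{m}*u'_{m'}.
\]
By \eqref{erho}, $\rho$ induces a linear map $\rho:V''\to V\otimes V'$ with
\begin{equation}\label{eV}
\rho(v''_{m\otimes m'})=v_{m}\otimes v'_{m'},\qquad\rho(V''_{0})\subset V_{0}\otimes V'_{0}.
\end{equation}

To handle type $1$, we must also keep track of the kernel of $B\to\widehat{B}$. Put
\[
K=\{\ev_{k}(q)\mid q\in Q,\ \overline{q}=0\},\qquad C=M[\bm{z}]_{k}/K.
\]
Then $\ev_{k}$ induces a map $\overline{Q}\to C$, which kills $\pi E=\overline{Q_{\ge k+1}}$. We obtain a linear map $\varepsilon:V_{0}\to C$.

\begin{lemma}\label{lcompat}
Let $q''\in Q''$, and let $v''\in V''_{0}$ be the class of $\overline{q''}$. Then $(\varepsilon\otimes\varepsilon')(\rho(v''))$ is the class of $\rho(\ev_{k}(q''))$ in $C\otimes C'$.
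\end{lemma}
\begin{proof}
Both sides are additive in $q''$, and $s$ acts on both as $k$. So we may assume that
\[
q''=(P\otimes P')\langle\bm{z}''^{\bm{\gamma}}\,c\otimes c'\rangle,\qquad|\bm{\gamma}|=i,\quad c\in I^{i}L,\quad c'\in J^{i}L',
\]
with $P\in D$ and $P'\in D'$. If $i>k$, both sides vanish.

Suppose $i\le k$. Write $\rho(\bm{z}''^{\bm{\gamma}})=\bm{z}^{\bm{\beta}}\bm{z}'^{\bm{\beta}'}$, and put $q=P\langle\bm{z}^{\bm{\beta}}c\rangle\in Q$ and $q'=P'\langle\bm{z}'^{\bm{\beta}'}c'\rangle\in Q'$. Then
\[
\overline{q}\otimes\overline{q'}=\ff{s}{i}\,\rho(\overline{q''}),\qquad\ev_{k}(q)\otimes\ev_{k}(q')=\ff{k}{i}\,\rho(\ev_{k}(q'')).
\]
The claim follows because $\ff{k}{i}\ne0$.
\end{proof}

\begin{prop}\label{pmax}
We have $\tau''=\max\{\tau,\tau'\}$.
\end{prop}
\begin{proof}
By symmetry, we may assume $\tau\le\tau'$. We use Proposition \ref{ptype} throughout.

\emph{Case $\tau'=4$.} Take $j\gg0$. Then $u'_{m'}\in Q'_{\ge j}$. The element $\phi=b^{\infty}_{I}(s)\delta_{m}$ satisfies the hypothesis of Lemma \ref{lstar}(2), and it is a unit multiple of $u_{m}$. Hence $u''_{m\otimes m'}\in Q''_{\ge j}$. By Lemma \ref{lloc}, $v''_{m\otimes m'}=0$ for all $m$ and $m'$. So $\tau''=4$.

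In the remaining cases, some $v_{m}$ and some $v'_{m'}$ are non-zero. By \eqref{eV}, $\tau''\ne4$.

\emph{Case $\tau'=3$.} Choose $v_{m}\ne0$ and $v'_{m'}\notin V'_{0}$. Then $v_{m}\otimes v'_{m'}\notin V_{0}\otimes V'_{0}$. By \eqref{eV}, $v''_{m\otimes m'}\notin V''_{0}$. So $\tau''=3$.

From now on, $\tau\le\tau'\le2$. Then we can write
\[
u_{m}=q_{m}+\eta_{m},\qquad u'_{m'}=q'_{m'}+\eta'_{m'},
\]
where $q_{m}\in Q$, $q'_{m'}\in Q'$, and $\eta_{m}$, $\eta'_{m'}$ map to zero in $\widehat{B}$, $\widehat{B}'$. By Lemma \ref{lloc}, $\pi$ kills $\eta_{m}$ and $\eta'_{m'}$. Hence $\pi$ kills $u''_{m\otimes m'}-q_{m}*q'_{m'}$, so this element maps to zero in the torsion-free module $\widehat{B}''$. Since $q_{m}*q'_{m'}\in Q''$, we get $v''_{m\otimes m'}\in V''_{0}$. Therefore $\tau''\le2$.

\emph{Case $\tau'=2$.} Here $u'_{m'}\in Q'$ and $a'\ge1$. Thus $\eta_{m}*u'_{m'}=(\pi^{a'}\eta_{m})*\delta_{m'}=0$, and $u''_{m\otimes m'}=q_{m}*u'_{m'}\in Q''$. So $\tau''$ is even. As $a''\ge1$, we get $\tau''=2$.

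\emph{Case $\tau'=1$.} Let $x_{m}=\varepsilon(v_{m})$, which is the class of $\ev_{k}(q_{m})$ in $C$. Let $y_{m}$ be the class of $\ev_{k}(u_{m})$. We record three facts, which hold for both data.
\begin{enumerate}
\item[(i)] We have $x_{m}=y_{m}$ if and only if $u_{m}\in Q$. Indeed, $x_{m}=y_{m}$ means that $\ev_{k}(\eta_{m})\in K$. By Lemma \ref{lloc}(1), this is equivalent to $\eta_{m}\in Q$.
\item[(ii)] If $a\ge1$, then $y_{m}=0$ for all $m$.
\item[(iii)] If $a=0$, then some linear form on $C$ takes the value $1$ on both $x_{m_{0}}$ and $y_{m_{0}}$. Indeed, the map $M[\bm{z}]_{k}\to M[\bm{z},h^{-1}]$ kills $K$ and $\ev_{k}(\eta_{m_{0}})$, but it does not kill $\ev_{k}(u_{m_{0}})=h^{k}m_{0}$.
\end{enumerate}
Suppose that $\tau''$ is even. Then $u''_{m\otimes m'}\in Q''$, and Lemma \ref{lcompat} gives
\begin{equation}\label{exy}
x_{m}\otimes x'_{m'}=y_{m}\otimes y'_{m'}\qquad\text{for all }m\in F,\ m'\in F'.
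\end{equation}
Since $\tau'=1$, fact (i) gives $m'$ with $x'_{m'}\ne y'_{m'}$. If $a=0$, this contradicts \eqref{exy} and (iii). So $a\ge1$. Then $\tau\ne0$, so $\tau=1$, and the same argument with the data exchanged gives $a'\ge1$. By (i) and (ii), all $y_{m}$ and $y'_{m'}$ vanish, while some $x_{m}$ and some $x'_{m'}$ do not. This again contradicts \eqref{exy}. Hence $\tau''$ is odd, and $\tau''=1$.

\emph{Case $\tau'=0$.} Since $b_{IJ}\,|\,b_{I}b_{J}$, we have $\tau''=0$.
\end{proof}

Formula \eqref{emain} now follows by applying \eqref{eodd} to the three data. This finishes the proof of Theorem \ref{tmain}.

\begin{proof}[Proof of Corollary \ref{cmain}]
Every $k$ in the product in \eqref{emain} is a common root of $b_{I}$ and $b_{J}$, and it appears there only once. This gives the claim on roots, as well as (1).

In cases (2) and (3), the roots for the datum in question are negative, so (1) applies. For smooth algebras this is in \cite{BMS}. For a direct summand $A$ of a polynomial ring $R$, the polynomial $b_{I}$ divides $b_{IR}$, as one sees by applying the retraction $R\to A$ to \eqref{efe}, see \cite{AHN}, \cite{AHJ}. For class (c), the roots are negative rational numbers by \cite{Dir}, see also \cite{DP}.

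In case (4), use a single generator for the principal ideal. Lemma \ref{lspecial} then shows that $\min\{\tau_{I}(k),\tau_{J}(k)\}\in\{0,2\}$ for all $k$.
\end{proof}

\begin{remark}\label{rtors}
Suppose $I^{j}F=0$ for some $j$. Then $\delta_{F}$ and $Q$ map to zero in $\widehat{B}$. So $\overline{b}_{I}=1$, and $b_{I}$ has only simple roots, all in $\N$. We have $\ev_{k}(Q)=(DI^{k+1}F)[\bm{z}]_{k}$. By Lemma \ref{lloc}(1), $k$ is therefore a root if and only if $DI^{k}F\ne DI^{k+1}F$. The product of such a datum with any other datum is again torsion. Hence $b_{IJ}(s)$ is the product of the factors $s-k$ over all $k\in\N$ with
\[
DI^{k}F\otimes D'J^{k}F'\ne DI^{k+1}F\otimes D'J^{k+1}F'.
\]
\end{remark}

\begin{remark}
The proof of Theorem \ref{tmain} never uses the equality $L=IF$. The theorem thus holds for the polynomial defined by \eqref{edef} with an arbitrary $A$-submodule $L\subset M$, where the product is formed with $L''=L\otimes L'$. This covers the power $b$-functions of \cite{LY}, where $L=I^{n}F$. It also covers the generalized $b$-functions of \cite{Shi}, where $F=Ag$ and $L=I^{n}$.
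\end{remark}

\section{Examples and proof of Theorem \ref{tsharp}}\label{s5}

In this section, $D=\Diff(A)$, $L=IF$, and $k\in\N$ is fixed. Taking $|\bm{s}|=k$ in \eqref{efe}, we see that
\begin{equation}\label{eroot}
I^{k}F\not\subset DI^{k+1}F\quad\Longrightarrow\quad b_{I}(k)=0.
\end{equation}

\begin{eg}[Type $1$]\label{e1}
Let $A=\C[x]$, $I=(x)$, and $M=\C[x]\oplus\C[x^{\pm1}]/\C[x]$. Let $F$ be generated by $m=(1,[x^{-k-1}])$. The second summand vanishes in $\widehat{B}$, so $\overline{b}_{I}(s)=s+1$. On the other hand, $x^{k}m\notin Dx^{k+1}m=\C[x]\oplus0$. By \eqref{eroot}, $\tau_{I}(k)=1$.
\end{eg}

\begin{eg}[Type $2$]\label{e2}
Let $A=\C[x]$, $I=(x)$, $M=\C[x^{\pm1}]$, and $F=Ax^{-k-1}$. The identity $\partial_{x}x^{s-k}=(s-k)x^{s-k-1}$ and \eqref{eroot} give $b_{I}(s)=s-k$. By Lemma \ref{lspecial}, $\tau_{I}(k)=2$.
\end{eg}

In the next two examples, $A=\C[x,y]$ and $M=\C[x^{\pm1},y^{\pm1}]$. The $D$-submodule
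\[
M_{0}=\C[x^{\pm1},y]+\C[x,y^{\pm1}]
\]
contains every monomial of degree at least $-1$, but it does not contain $(xy)^{-1}$.

\begin{eg}[Type $3$]\label{e3}
Let $d=k+4$, and put
\[
I=(x^{d},x^{d-1}y,xy^{d-1},y^{d}),\qquad w=x^{dk+2}y^{k+2},\qquad m=(xyw)^{-1},\qquad F=Am.
\]
For $k=0$, we have $m=x^{-3}y^{-3}$, and $I$ is the classical example of an ideal that is not Ratliff-Rush closed, see \cite{HLS}.

The ideal $I^{n}$ is generated by the monomials of degree $dn$ whose $y$-exponent is $p(d-1)+l$ with $0\le p,l\le n$. Hence $I^{n}=(x,y)^{dn}$ for $n\ge d-2$. The monomial $w$ has degree $d(k+1)$, and it lies in $I^{k}$ but not in $I^{k+1}$. It follows that $(xy)^{-1}\in I^{k}F$ and $I^{k+1}F\subset M_{0}$. By \eqref{eroot}, $b_{I}(k)=0$.

The operator $\Theta=\sum_{i=0}^{d}\binom{d}{i}\partial_{x}^{i}\partial_{y}^{d-i}x^{i}y^{d-i}$ acts on elements of degree $e$ as multiplication by $(e+2)\cdots(e+d+1)$. Let $c=\bm{f}^{\bm{\alpha}}m$ with $|\bm{\alpha}|=j\ge d-2$. Then $x^{i}y^{d-i}c\in I^{j+1}F$, and $\delta_{c}(S_{n})$ lies in degree $d(n+j-k-1)-2$. Therefore
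\[
\prod_{i=0}^{d-1}\big(d(s+j-k-1)+i\big)\cdot\delta_{c}=\Theta\,\delta_{c}\in U(I^{j+1}F).
\]
So $b^{\infty}_{I}(s)$ divides $\prod_{i=0}^{d-1}(s-k-1+\frac{i}{d})$, and $b^{\infty}_{I}(k)\ne0$. By \eqref{eodd} and Lemma \ref{lspecial}, $\tau_{I}(k)=3$.
\end{eg}

\begin{eg}[Type $4$]\label{e4}
Let $I=(x,y)$, $m=x^{-k-2}$, and $F=Am$. Since $(\partial_{x}x+\partial_{y}y)\delta_{m}=(s-k)\delta_{m}$, the polynomial $b_{I}(s)$ divides $s-k$.

Consider \eqref{efe} for the module $I^{j}F$ and its element $x^{j}m$. After division by $x^{s_{1}}y^{s_{2}}$ it is a polynomial identity in $\bm{s}$, so it also holds at $\bm{s}=(k+1-j,-1)$. There the left side is $b^{[j]}_{I}(k)(xy)^{-1}$. The right side lies in the $D$-module generated by monomials of degree at least $-1$, hence in $M_{0}$. Thus $b^{[j]}_{I}(k)=0$ for all $j$, and $b_{I}(s)=b^{\infty}_{I}(s)=s-k$.

For $i\ge0$, put $e_{i}=(z_{1}x)^{i}mh^{s-i}\in\widehat{B}$. Both $xe_{i}$ and $ye_{i}$ lie in $E$, and
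\[
(\partial_{x}x+\partial_{y}y)e_{i}=(s-k)e_{i},\qquad\partial_{x}x\,e_{i}=(i-k-1)e_{i}+(s-i)e_{i+1}.
\]
Hence $(k+1-i)e_{i}\equiv(k-i)e_{i+1}$ modulo $E$. Taking $i=k,k-1,\dots,0$ in turn, we get $mh^{s}=e_{0}\in E$. So $\widehat{b}_{I}=1$, and $\tau_{I}(k)=4$.
\end{eg}

\begin{eg}[An irreducible surface]\label{e5}
Let $\Gamma=\{3,4,6,7,8,\dots\}$ be the set of non-zero elements of the semigroup generated by $3$ and $4$. Consider the non-normal domain
\[
A=\C[y^{\pm2},x^{3},x^{3}y,x^{4},x^{4}y]=\C[y^{\pm2}]\oplus\mathfrak{p},\qquad\mathfrak{p}=\bigoplus_{n\in\Gamma}x^{n}\C[y^{\pm1}].
\]
Let $M=F=A$ and $I=(f_{1},f_{2})=(x^{3},x^{4})$. We claim that $b_{I}\ne0$ and $\tau_{I}(0)=3$.

The ring $D$ consists of the differential operators on $A[x^{-3}]=\C[x^{\pm1},y^{\pm1}]$ that preserve $A$. It is spanned by homogeneous operators $P=x^{-n}y^{l}G(x\partial_{x},y\partial_{y})$ with $G$ a polynomial. Such an operator can move a monomial of $\mathfrak{p}$ out of $\mathfrak{p}$ only if $n\in\Gamma$ and the monomial is $x^{n}y^{i}$. In that case $P(x^{n}y^{i})=G(n,i)y^{i+l}$. This vanishes whenever $i+l$ is odd, hence for all $i$. Thus $D\mathfrak{p}\subset\mathfrak{p}$, and $b_{I}(0)=0$ by \eqref{eroot}.

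For $d=3,4,5$, let $G_{d}$ be the monic polynomial with simple roots at the integers $e\notin\Gamma$ such that $e+d\in\Gamma\cup\{0\}$. Then $G_{d}(x\partial_{x})x^{-d}\in D$. The three sets of roots are
\[
\{-3,0,1,5\},\qquad\{-4,-1,0,2,5\},\qquad\{-5,-2,-1,1,2,5\},
\]
and $5$ is their only common element.

The ideal $I^{2}$ is generated by the monomials $c=x^{e}$ with $e=6,7,8$, and $x^{d}c\in I^{3}$. Hence $G_{d}(x\partial_{x})\delta_{c}\in U(I^{3})$ for $d=3,4,5$. Taking the greatest common divisor, we get
\[
\delta_{c}\,(3\theta+t_{2}\partial_{2}+e-5)=(x\partial_{x}-5)\delta_{c}\in U(I^{3}).
\]
Since $f_{2}^{3}=f_{1}^{4}$, we also have $\delta_{c}\ff{t_{2}\partial_{2}}{3}=\delta_{c}t_{1}^{4}\partial_{2}^{3}\in U(I^{3})$. Eliminating $t_{2}\partial_{2}$ gives $\ff{5-e-3s}{3}\,\delta_{c}\in U(I^{3})$. It follows that $b^{[2]}_{I}(s)=b_{I,I^{2}}(s-2)$ divides $\prod_{i=1}^{5}(s-\frac{i}{3})$. In particular, $b^{\infty}_{I}(0)\ne0$. The claim now follows from Proposition \ref{pchain} and Lemma \ref{lspecial}.
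\end{eg}

\begin{proof}[Proof of Theorem \ref{tsharp}]
Examples \ref{e1}--\ref{e4} realize the four types.

If $b_{I}$ has no root in $\N$, then $b_{IJ}=b_{I}b_{J}$ by Theorem \ref{tmain}. If $b_{I}(k)=0$, take Example \ref{e1} as the second datum. The minimum of the two types at $k$ is then $1$, so $b_{IJ}\ne b_{I}b_{J}$. This proves (1).

For (2), take Example \ref{e3} as the first datum, and Example \ref{e2} or Example \ref{e4} as the second. In both cases $b_{J}(s)=s-k$. By \eqref{emain}, $b_{IJ}(s)$ equals $(s-k)b_{I}(s)$ in the first case and $b_{I}(s)$ in the second.

For (3), take two copies of Example \ref{e5}. Their product is of class (b) by Lemma \ref{ldiff}. By \eqref{emain}, $0$ is a simple root of $b_{IJ}(s)$ and a double root of $b_{I}(s)^{2}$.
\end{proof}

\begin{remark}
The type $\tau_{I}(k)$ is determined by the parities of $\min\{\tau_{I}(k),i\}$ for $i=1,2,3,4$. By \eqref{emain}, these parities can be read off from the products with Examples \ref{e1}--\ref{e4}. Together with Lemma \ref{lgen}, this shows that the types of a non-torsion datum do not depend on the generators of $I$. It also shows that no two of the five types can be merged in Theorem \ref{tmain}.
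\end{remark}

\end{document}
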